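\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks[3]

\begin{document}

\title{Stochastic differential equations in a scale of Hilbert spaces:
optimal lifetime and exact conditions for existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study It\^o equations in a scale of Hilbert spaces whose drift and diffusion
have Lipschitz constants $L_1(\delta)$ and $L_2(\delta)$ when the index of the
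space is increased by $\delta$. For arbitrary $L_1$ and $L_2$ we find necessary
and sufficient conditions for existence, global existence and uniqueness to hold
throughout this class, and we compute the optimal lifetime of the solution and of
its moments. In particular, the drift may have the full Ovsyannikov singularity
$\delta^{-1}$. We also prove a stochastic Nirenberg--Nishida theorem and give an
application to spin systems on graphs of unbounded degree.
\end{abstract}

\section{Introduction}

The coefficients of many evolution equations are unbounded in every natural Banach
space, but lose only a controlled amount of regularity in an increasing scale of
spaces $(X_\alpha)$. First order partial differential equations with analytic data
are of this type, and so are particle systems with an unbounded number of
interacting neighbours. For the equation $\dot u=f(u)$, the basic assumption is
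\begin{equation}\label{ovs}
\|f(u)-f(v)\|_\beta\le L(\beta-\alpha)^{-q}\|u-v\|_\alpha,\qquad\alpha<\beta,
\end{equation}
with $q=1$. For linear $f$, Ovsyannikov's method \cite{Ovs,Deim} produces a
solution that starts in $X_\alpha$ and stays in $X_\beta$ up to time
$(\beta-\alpha)/(eL)$. Nirenberg \cite{Nir} and Nishida \cite{Nis} treated
nonlinear maps defined only on balls, see also \cite{Saf}. Daletskii and
Finkelshtein \cite{DaF} observed that $q<1$ leads to global solutions.

The method was extended to the stochastic differential equation
\begin{equation}\label{sde}
du(t)=f(u(t))\,dt+B(u(t))\,dW(t)
\end{equation}
by Daletskii \cite{Dal}. He constructed square-integrable solutions on a finite
time interval when both $f$ and $B$ satisfy (\ref{ovs}) with $q=1/2$. Chargaziya
and Daletskii \cite{CD} proved that for $q<1/2$ the solution is global and
continuous, with moments of order $p<1/q$. To our knowledge these are the strongest
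results for general equations of this form. Particle systems with a dissipative
single-site drift are studied in \cite{CD2}.

The purpose of this paper is to determine the exact range of validity of the
theory. We allow $f$ and $B$ to have arbitrary Lipschitz constants
$L_1(\beta-\alpha)$ and $L_2(\beta-\alpha)$, and show that equation (\ref{sde}) is
governed by the function
\[
\Lambda(k)=\inf_{\delta>0}L_1(\delta)e^{k\delta}
+\frac12\inf_{\delta>0}L_2(\delta)^2e^{2k\delta}.
\]
Namely, all equations with given $L_1,L_2$, in all scales,
\begin{itemize}
\item have local solutions if and only if $\Lambda(k)=O(k)$ as $k\to\infty$;
\item have global solutions if and only if $\Lambda(k)=o(k)$;
\item have at most one solution if and only if $\sum_k1/\Lambda(k)=\infty$.
\end{itemize}
We also find the optimal lifetime. In the borderline case $L_1(\delta)=A/\delta$,
$L_2(\delta)=D/\sqrt\delta$, the solution has a finite moment of order $p\ge2$ in
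$X_\beta$ for
\[
t<\frac{\beta-\alpha}{e\,(A+(p-1)D^2)},
\]
and this bound cannot be increased. Thus the exponent $1/2$ of \cite{Dal,CD} is a
true threshold for the diffusion, but not for the drift. Finally, local existence
and uniqueness persist for coefficients that are defined only on balls.

The existence proof uses weighted norms on a cone in the $(t,\alpha)$-plane, as in
\cite{Nis,Saf,Dal}. The optimal constant comes from a much steeper weight, combined
with It\^o's formula. The uniqueness condition is of the type known from the
Denjoy--Carleman theorem \cite[Chapter 19]{Rud}. It allows moduli for which
solutions need not exist, so it requires a separate argument. We connect two
solutions by a chain of truncated Picard schemes, whose depth changes from one time
interval to the next.

In Section \ref{spins} the results are applied to the spin system of
\cite{Dal,CD}. For single-site noise, the admissible number of neighbours of a
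particle at $x$ increases from $O(|x|^{1/2})$ to $O(|x|)$.

\section{Setting}

Let $X_\alpha$, $\alpha\in[\alpha_*,\alpha^*]$, be separable real Hilbert spaces
such that
\[
X_\alpha\subset X_\beta,\qquad\|u\|_\beta\le\|u\|_\alpha
\qquad(\alpha<\beta,\ u\in X_\alpha).
\]
No density or interpolation property is assumed. Let $W$ be a cylindrical Wiener
process in a separable Hilbert space $\mathcal H$, on a filtered probability space
satisfying the usual conditions. We write $H_\beta$ for the space of
Hilbert--Schmidt operators $\mathcal H\to X_\beta$, and put
$\|\xi\|_{p,\beta}=(\E\|\xi\|_\beta^p)^{1/p}$. By the Lusin--Souslin theorem, Borel
subsets of $X_\beta$ are Borel in $X_{\alpha^*}$, so measurability does not depend
on the index. Standard facts on stochastic integration can be found in \cite{DZ}.

A \emph{modulus} is a non-increasing function $L:(0,\infty)\to(0,\infty)$ with
$\inf L>0$. A formula such as $L(\delta)=A/\delta$ refers to
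$\delta\le\alpha^*-\alpha_*$, and $L$ is continued by a constant. We fix two moduli
$L_1,L_2$ and consider maps $f,B$ defined on $\bigcup_{\alpha<\alpha^*}X_\alpha$.

\begin{condition}\label{lip}
Whenever $\alpha<\beta$, we have $f(X_\alpha)\subset X_\beta$,
$B(X_\alpha)\subset H_\beta$ and, for $u,v\in X_\alpha$,
\begin{align*}
\|f(u)-f(v)\|_\beta&\le L_1(\beta-\alpha)\,\|u-v\|_\alpha,\\
\|B(u)-B(v)\|_{H_\beta}&\le L_2(\beta-\alpha)\,\|u-v\|_\alpha .
\end{align*}
\end{condition}

For $k>0$, $r\in\{1,2\}$ and $p\ge2$ we define
\begin{gather*}
a_r(k)=\inf_{\delta>0}L_r(\delta)e^{k\delta},\qquad
\Lambda_p(k)=a_1(k)+\frac{p-1}2\,a_2(k)^2,\\
c_p=\limsup_{k\to\infty}\frac{\Lambda_p(k)}k\in[0,\infty].
\end{gather*}

\begin{remark}
The function $\Lambda_p$ is positive and non-decreasing, so the upper limit may be
taken over integers. Since $c_2\le c_p\le(p-1)c_2$, neither of the properties
$c_p<\infty$ and $c_p=0$ depends on $p$.
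\end{remark}

\begin{definition}
Let $\beta<\alpha^*$ and let $\tau$ be a bounded stopping time. An
$X_\beta$-solution of (\ref{sde}) on $[0,\tau]$ is an adapted process $u$ with
continuous paths in $X_\beta$ such that, in $X_{\alpha^*}$,
\begin{equation}\label{int}
u(t)=u_0+\int_0^{t\wedge\tau}f(u(s))\,ds+\int_0^{t\wedge\tau}B(u(s))\,dW(s),
\qquad t\ge0 .
\end{equation}
\end{definition}

\begin{remark}
Continuity is not a restriction. If a progressively measurable process satisfies
(\ref{int}) and $\int_0^\tau\|u(s)\|_\alpha^2ds<\infty$ a.s., then the right-hand
side of (\ref{int}) is a version of it that is continuous in every $X_\beta$,
$\beta>\alpha$.
\end{remark}

\section{Main results}\label{main}

All initial values are assumed to be $\mathcal F_0$-measurable.

\begin{theorem}[Existence]\label{exist}
Assume Condition \ref{lip} and $c_2<\infty$. Let $u_0\in X_{\alpha_*}$ a.s.\ and
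$\beta\in(\alpha_*,\alpha^*)$.
\begin{enumerate}
\item[(i)] If $c_2T<\beta-\alpha_*$, then (\ref{sde}) has an $X_\beta$-solution on
$[0,T]$.
\item[(ii)] If $p\ge2$ and $c_pT<\beta-\alpha_*$, then there is a constant $C$ such
that the solutions $u,v$ with initial values $u_0,v_0\in L^p(\Omega;X_{\alpha_*})$
satisfy
\begin{align*}
\E\sup_{t\le T}\|u(t)\|_\beta^p&\le C\,(1+\E\|u_0\|_{\alpha_*}^p),\\
\E\sup_{t\le T}\|u(t)-v(t)\|_\beta^p&\le C\,\E\|u_0-v_0\|_{\alpha_*}^p .
\end{align*}
\end{enumerate}
In particular, if $c_2=0$, both statements hold for all $T>0$ and $p\ge2$.
\end{theorem}

These solutions are unique, and in fact uniqueness holds under a weaker assumption.

\begin{theorem}[Uniqueness]\label{uniq}
Assume Condition \ref{lip} and
\begin{equation}\label{carl}
\sum_{k=1}^\infty\frac1{\Lambda_2(k)}=\infty .
\end{equation}
Then, for any $\beta<\alpha^*$, two $X_\beta$-solutions on $[0,\tau]$ with the same
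initial value are indistinguishable.
\end{theorem}

The next theorem shows that both results are sharp for every pair of moduli.

\begin{theorem}[Optimality]\label{opt}
There is a scale $(X_\alpha)$ with the following properties, for
$\mathcal H=\mathbb R$ and arbitrary moduli $L_1,L_2$. In each statement the maps
$f,B$ satisfy Condition \ref{lip} and $u_0\in X_{\alpha_*}$ is non-random.
\begin{enumerate}
\item[(i)] There are linear $f,B$ and $u_0$ such that an $X_\beta$-solution on
$[0,\tau]$ can exist only if $c_2\tau\le\beta-\alpha_*$ a.s. For $c_2=\infty$ this
means that $\tau=0$ a.s.
\item[(ii)] There are linear $f,B$ and $u_0$ such that, for $p\ge2$ and $T>0$, an
$X_\beta$-solution on $[0,T]$ with $\E\|u(T)\|_\beta^p<\infty$ can exist only if
$c_pT\le\beta-\alpha_*$.
\item[(iii)] If (\ref{carl}) fails, there are $f,B$ and $u_0$ admitting two global
$X_{\alpha_*}$-solutions that differ at every $t>0$.
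\end{enumerate}
\end{theorem}

For $L(\delta)=A\delta^{-q}$ and large $k$, the infimum of $L(\delta)e^{k\delta}$
is attained at $\delta=q/k$ and equals $A(ek/q)^q$. This gives the following
statement.

\begin{corollary}\label{power}
Let $L_1(\delta)=A\delta^{-q_1}$ and $L_2(\delta)=D\delta^{-q_2}$ with $q_1,q_2>0$.
\begin{enumerate}
\item[(a)] If $q_1<1$ and $q_2<1/2$, the solution is unique and global, and the
estimates of Theorem \ref{exist} hold for all $p\ge2$.
\item[(b)] If $q_1=1$ and $q_2=1/2$, then Theorems \ref{exist} and \ref{uniq} apply
with the optimal constant $c_p=e(A+(p-1)D^2)$. The term with $A$ is absent if
$q_1<1$, and the term with $D$ is absent if $q_2<1/2$.
\item[(c)] If $q_1>1$ or $q_2>1/2$, then existence and uniqueness can each fail.
\end{enumerate}
\end{corollary}

\begin{remark}
The assumptions of \cite{Dal} are $q_1=q_2=1/2$ and $A=D=L$, so the optimal
lifetime there is $(\beta-\alpha_*)/(eL^2)$. The contraction estimate of
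\cite[Theorem 4.1]{Dal} yields the lifetime $b(\beta-\alpha_*)$ when
$4L^2(b+(\alpha^*-\alpha_*)b^2)<1$, which forces $b<1/(4L^2)$. (Accordingly,
$L^{-1}$ should read $L^{-2}$ in the formula for $b^*$ in the arXiv version.)
\end{remark}

\begin{remark}
If $L_1(\delta)=L_2(\delta)^2=\delta^{-1}(\log\frac1\delta)^\eta$ for small
$\delta$, then $\Lambda_2(k)$ is of order $k(\log k)^\eta$. In this class global
existence holds exactly for $\eta<0$, local existence for $\eta\le0$, and
uniqueness for $\eta\le1$.
\end{remark}

Our last general result removes the global Lipschitz assumption. It is a stochastic
counterpart of the theorem of Nirenberg and Nishida. Fix $R>0$ and put
$U_\alpha=\{u\in X_\alpha:\|u\|_\alpha<R\}$.

\begin{theorem}[Coefficients defined on balls]\label{local}
Assume that $c_2<\infty$, that $f:U_\alpha\to X_\beta$ and $B:U_\alpha\to H_\beta$
for all $\alpha<\beta$, and that the inequalities of Condition \ref{lip} hold for
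$u,v\in U_\alpha$. Let $u_0\in U_{\alpha_*}$ a.s.\ and
$\beta\in(\alpha_*,\alpha^*)$. Then there are a stopping time $\tau>0$ a.s.\ and an
$X_\beta$-solution on $[0,\tau]$ with values in $U_\beta$. Two such solutions agree
on their common interval of definition.
\end{theorem}

\begin{example}
Let $X_\alpha$, $0\le\alpha\le1$, consist of the complex functions on the circle
with
\[
\|u\|_\alpha^2=\sum_{k\in\mathbb Z}(1+k^2)e^{2(1-\alpha)|k|}|\widehat u(k)|^2<\infty .
\]
Multiplication is bounded in $X_\alpha$, uniformly in $\alpha$. The operators
$\partial_x$ and $|\partial_x|^{1/2}$ have moduli $(e\delta)^{-1}$ and
$(2e\delta)^{-1/2}$. Hence, for any complex polynomials $P,Q$ and a real Wiener
process $W$, Theorem \ref{local} gives a unique local analytic solution of
\[
du=P(u)\,\partial_xu\,dt+Q(u)\,|\partial_x|^{1/2}u\,dW,\qquad u(0)\in X_0 .
\]
The results of \cite{Dal,CD} do not apply in this scale even for $P=1$, $Q=0$.
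\end{example}

\section{Proof of the contractivity and existence}

We need the following form of the moment inequality of Zakai \cite{Zak}. Its proof
is given in Section \ref{aux}.

\begin{lemma}\label{moment}
Let $p\ge2$, and let $g,G$ be progressively measurable processes on $[0,t]$ with
values in $X_\beta$ and $H_\beta$. Suppose that $\E\|g(s)\|_\beta^p\le h_1(s)^p$
and $\E\|G(s)\|_{H_\beta}^p\le h_2(s)^p$ for bounded measurable $h_1,h_2\ge0$, and
that a positive function $\phi\in C^1[0,t]$ satisfies
\[
\phi'\ge h_1+\frac{p-1}2\,\frac{h_2^2}\phi .
\]
Then the process
\begin{equation}\label{y}
y=\int_0^{\cdot}g\,ds+\int_0^{\cdot}G\,dW
\end{equation}
satisfies $\|y(t)\|_{p,\beta}\le\phi(t)$ and
$(\E\sup_{s\le t}\|y(s)\|_\beta^p)^{1/p}\le3\phi(t)$.
\end{lemma}

\subsection{The contraction estimate}

Fix $p\ge2$, $T>0$ and $c>c_p$. For $\alpha_0\in[\alpha_*,\alpha^*)$ introduce the
cone
\[
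K(\alpha_0)=\{(t,\beta):0\le t\le T,\ \alpha_0+ct<\beta\le\alpha^*\}
\]
and the weighted norm
\[
\tn z_{\alpha_0}=\sup_{(t,\beta)\in K(\alpha_0)}
\frac{\|z(t)\|_{p,\beta}}{w(\beta-\alpha_0-ct)},\qquad w(x)=\exp(Nx^{-1/3}).
\]
Note that $w\ge1$ and that $\tn z_{\alpha_0}$ is non-increasing in $\alpha_0$.

\begin{theorem}\label{contr}
There are $N$ and $\theta<1$, independent of $\alpha_0$, with the following
property. Let $z,g,G$ be progressively measurable, $\tn z_{\alpha_0}<\infty$, and
\[
\|g(t)\|_\beta\le L_1(\beta-\alpha)\|z(t)\|_\alpha,\qquad
\|G(t)\|_{H_\beta}\le L_2(\beta-\alpha)\|z(t)\|_\alpha
\]
for $(t,\alpha)\in K(\alpha_0)$ and $\beta>\alpha$. Then the process (\ref{y})
satisfies $\tn y_{\alpha_0}\le\theta\tn z_{\alpha_0}$, and for
$(t,\beta)\in K(\alpha_0)$
\begin{equation}\label{sup}
\Bigl(\E\sup_{s\le t}\|y(s)\|_\beta^p\Bigr)^{1/p}
\le3\,w(\beta-\alpha_0-ct)\,\tn z_{\alpha_0}.
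\end{equation}
\end{theorem}

\noindent\textbf{Proof.} Choose $c'\in(c_p,c)$ and then $0<\theta<1<\rho$ with
$\rho^2c'\le\theta^2c$.

\textbf{Step 1.} Let $N\ge3$. For $0<x\le\alpha^*-\alpha_*$ put
$\Psi(x)=Nx^{-1/3}$ and
\[
k=k(x)=-\Psi'(x)=\tfrac N3x^{-4/3}.
\]
Then $kx=(N/3)^{3/4}k^{1/4}\ge k^{1/4}$. We claim that, if $N$ is large, then for
every $x$ we have $\Lambda_p(k)\le c'k$ and there are $\delta_1,\delta_2\in(0,x/2]$
with
\begin{equation}\label{weight}
L_r(\delta_r)\,w(x-\delta_r)\le\rho\,a_r(k)\,w(x),\qquad r=1,2 .
\end{equation}
Since $\inf_xk(x)\to\infty$ as $N\to\infty$, we may assume that $k$ is as large as
we wish. In particular $\Lambda_p(k)\le c'k$. Choose $\delta_r$ with
$L_r(\delta_r)e^{k\delta_r}\le\sqrt\rho\,a_r(k)$. As $a_r(k)=O(k)$ and
$\inf L_r>0$, we get $e^{k\delta_r}\le k^2$. Thus
\[
\delta_r\le\frac{2\log k}k,\qquad\frac{\delta_r}x\le2k^{-1/4}\log k\le\frac12 .
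\]
On $[x/2,x]$ we have $\Psi''\le2^{7/3}\cdot\frac43\,k/x\le7k/x$. By Taylor's
formula,
\[
\Psi(x-\delta_r)-\Psi(x)-k\delta_r\le\frac{7k\delta_r^2}{2x}
\le14k^{-1/4}\log^2k\le\tfrac12\log\rho,
\]
and (\ref{weight}) follows.

\textbf{Step 2.} By homogeneity, assume that $\tn z_{\alpha_0}\le1$. Fix
$(t,\beta)\in K(\alpha_0)$. For $s\le t$ put $x=\beta-\alpha_0-cs$ and $k=k(x)$.
Using the assumption with $\alpha=\beta-\delta_r$, and then (\ref{weight}), we see
that in Lemma \ref{moment} we can take $h_r(s)=\rho a_r(k)w(x)$. The function
$\phi(s)=\theta w(x)$ satisfies
\[
h_1+\frac{p-1}2\frac{h_2^2}\phi\le\frac{\rho^2}\theta\Lambda_p(k)w(x)
\le\theta ck\,w(x)=\phi' .
\]
Both estimates now follow from Lemma \ref{moment}.\hfill$\square$

\subsection{Proof of Theorem \ref{exist}}

Let $u_0\in L^p(\Omega;X_{\alpha_*})$ and $c_pT<\beta-\alpha_*$. Choose
$\alpha_0>\alpha_*$ and $c>c_p$ with $\alpha_0+cT<\beta$. Set $u^0\equiv u_0$ and
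\[
u^{n+1}(t)=u_0+\int_0^tf(u^n(s))\,ds+\int_0^tB(u^n(s))\,dW(s).
\]
By induction and the Burkholder--Davis--Gundy inequality, $u^n$ belongs to
$L^p(\Omega;C([0,T];X_\alpha))$ for every $\alpha>\alpha_*$. Put
$z^n=u^{n+1}-u^n$. We have
\[
\tn{z^0}_{\alpha_0}\le\sup_{t\le T}\|z^0(t)\|_{p,\alpha_0}
\le C(1+\|u_0\|_{p,\alpha_*}),
\]
and Theorem \ref{contr} gives $\tn{z^n}_{\alpha_0}\le\theta^n\tn{z^0}_{\alpha_0}$.
By (\ref{sup}), the series $\sum z^n$ converges absolutely in
$L^p(\Omega;C([0,T];X_\beta))$, and $u=\lim u^n$ obeys the first bound in (ii). The
maps $f:X_\beta\to X_{\alpha^*}$ and $B:X_\beta\to H_{\alpha^*}$ are Lipschitz, so
$u$ satisfies (\ref{int}).

If $v^n$ are the iterates for $v_0$, then
\[
\tn{u^{n+1}-v^{n+1}}_{\alpha_0}\le\|u_0-v_0\|_{p,\alpha_*}
+\theta\tn{u^n-v^n}_{\alpha_0}.
\]
Hence $\tn{u^n-v^n}_{\alpha_0}\le(1-\theta)^{-1}\|u_0-v_0\|_{p,\alpha_*}$ for all
$n$. Applying (\ref{sup}) and letting $n\to\infty$, we obtain the second bound in
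(ii).

To prove (i), pass to the equivalent probability measure with density proportional
to $\exp(-\|u_0\|_{\alpha_*})$. The density is $\mathcal F_0$-measurable, so $W$
remains a Wiener process and stochastic integrals do not change. Now $u_0$ is
square-integrable, and the above construction applies with $p=2$.\hfill$\square$

\subsection{Proof of Theorem \ref{local}}

We combine the shrinking cones of \cite{Nis} with stopping times. Take $p=2$ and
$c>c_2$. Choose $\alpha_0>\alpha_*$, $d>0$ and $T>0$ such that the sequence
\[
\alpha_{n+1}=\alpha_n+d_n,\qquad d_n=d(n+1)^{-2},
\]
satisfies $\sup_n\alpha_n+cT<\beta$. Put $\varrho=R-\|u_0\|_{\alpha_*}>0$.

\textbf{Step 1.} Starting from $u^0\equiv u_0$ and $\tau_0=T$, we construct
processes $u^n$ and stopping times $\tau_0\ge\tau_1\ge\dots$ such that
\begin{equation}\label{ball}
\|u^n(t)\|_{\alpha_n+ct}<R\quad\text{for }t<\tau_n .
\end{equation}
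Given $u^n$ and $\tau_n$, set
\begin{gather*}
u^{n+1}(t)=u_0+\int_0^t1_{\{s<\tau_n\}}\bigl[f(u^n(s))\,ds+B(u^n(s))\,dW(s)\bigr],\\
z^n(t)=u^{n+1}(t)-u^n(t\wedge\tau_n).
\end{gather*}
If $(t,\alpha)\in K(\alpha_n)$, the integrands are bounded in $X_\alpha$ and
$H_\alpha$ on $[0,t]$, by (\ref{ball}). So $u^{n+1}$ and $z^n$ are continuous in
$X_\alpha$ on $[0,t]$.

Divide $[0,T]$ into intervals of length $l_n=d_n/(2c)$, the last one possibly
shorter, and put $\beta_n(t)=\alpha_{n+1}+cl_n\lfloor t/l_n\rfloor$. Then
\begin{equation}\label{step}
\alpha_n+ct+d_n/2\le\beta_n(t)\le\alpha_{n+1}+ct .
\end{equation}
The process $Z_n(t)=\|z^n(t)\|_{\beta_n(t)}$ is adapted and right-continuous, and
$Z_n(0)=0$. Therefore
\[
\sigma_n=\inf\bigl\{t\le T:Z_n(t)>\tfrac12\varrho\,(n+1)^{-2}\bigr\},
\qquad\inf\emptyset=\infty,
\]
is an a.s.\ positive stopping time. Set $\tau_{n+1}=\tau_n\wedge\sigma_n$. For
$t<\tau_{n+1}$ we have
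\begin{equation}\label{ball2}
\|u^{n+1}(t)\|_{\alpha_{n+1}+ct}\le\|u_0\|_{\alpha_*}+\sum_{m\le n}Z_m(t)
\le\|u_0\|_{\alpha_*}+\frac{\pi^2}{12}\varrho<R,
\end{equation}
which completes the induction.

\textbf{Step 2.} Let $n\ge1$, $s<\tau_n$ and $\alpha>\alpha_n+cs$. Then $u^n(s)$ and
$u^{n-1}(s)$ lie in $U_\alpha$, and their difference is $z^{n-1}(s)$. Theorem
\ref{contr} gives
\[
\tn{z^n}_{\alpha_n}\le\theta\tn{z^{n-1}}_{\alpha_n}
\le\theta\tn{z^{n-1}}_{\alpha_{n-1}} .
\]
Also $\E\sup_{t\le T}\|z^0(t)\|_{\alpha_0}^2<\infty$. We apply (\ref{sup}) on each
interval of the partition and use (\ref{step}) to get
\[
\E\sup_{t\le T}Z_n(t)\le C\,(T/l_n+1)\,\theta^n\,w(d_n/2)
\le C'(n+1)^2\theta^ne^{C'(n+1)^{2/3}} .
\]
Consequently $\sum_n(n+1)^2\sup_tZ_n(t)<\infty$ a.s. Almost surely, then, only
finitely many $\sigma_n$ are finite, and $\tau=\inf_n\tau_n$ is positive. Moreover,
$u^n(\cdot\wedge\tau)$ converges a.s.\ uniformly in $X_\beta$. By (\ref{ball2}) and
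continuity, these processes and their limit $u$ take values in $U_\beta$. Dominated
convergence shows that $u$ satisfies (\ref{int}).

\textbf{Step 3.} Let $z$ be the difference of two $U_\beta$-valued solutions,
stopped at the end of their common interval. Then $\tn z_\beta\le2R$, and Theorem
\ref{contr} gives $\tn z_\beta\le\theta\tn z_\beta$. So $z$ vanishes up to time
$\min\{T,(\alpha^*-\beta)/(2c)\}$. Repeating the argument on consecutive intervals
of this length, we get $z=0$.\hfill$\square$

\section{Proof of the uniqueness}

In this section we prove Theorem \ref{uniq}. Let $u,v$ be the two solutions. After
an equivalent change of measure as above, we can assume that
$u_0\in L^2(\Omega;X_\beta)$. It is enough to prove that $u=v$ until
$\|u-u_0\|_\beta+\|v-u_0\|_\beta$ first reaches an arbitrary level $M$. We decrease
$\tau$ accordingly, so that
\[
\|u(t)-v(t)\|_\beta\le M,\qquad t\ge0 .
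\]
Below, $f$ and $B$ stand for $1_{\{t<\tau\}}f$ and $1_{\{t<\tau\}}B$, which satisfy
the same Lipschitz bounds. Put $\eps=(\alpha^*-\beta)/4$.

\textbf{Step 1. Choice of levels.} For $j\ge0$ set $k_j=16^j$ and
$\lambda_j=256\,\Lambda_2(k_j)$. Since $\Lambda_2$ is non-decreasing, (\ref{carl})
implies that $\sum_jk_j/\lambda_j=\infty$. Call $j$ \emph{good} if
\begin{equation}\label{good}
\lambda_j\le32^{j-i}\lambda_i\quad\text{for all }i<j .
\end{equation}
For any $j$, the minimum of $32^{-l}\lambda_l$ over $l\le j$ is attained at the last
good index $i\le j$. Hence $k_j/\lambda_j\le2^{-(j-i)}k_i/\lambda_i$, and summation
over $j$ shows that
\begin{equation}\label{div}
\sum_{j\text{ good}}k_j/\lambda_j=\infty .
\end{equation}

\textbf{Step 2. Choice of steps in the scale.} Put $\mu_{1,j}=\lambda_j/4$ and
$\mu_{2,j}=\sqrt{\lambda_j}/4$, so that $\mu_{r,j}>e\,a_r(k_j)$. Let $m_{r,j}$ be
the largest positive integer $m$ such that
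\begin{equation}\label{m}
L_r(m/k_j)\,e^m\le\mu_{r,j},
\end{equation}
and put $\delta_{r,j}=m_{r,j}/k_j$. Such integers exist: take
$m=\lceil k_j\delta\rceil$, where $\delta$ nearly attains the infimum defining
$a_r(k_j)$. They satisfy $e^m\le\mu_{r,j}/\inf L_r$, so there is a largest one. For
good $j$ this bound and (\ref{good}) give $m_{r,j}=O(j)$. Thus
$\delta_{r,j}\le\eps$ for all large good $j$, and from now on we use only such
indices.

Let $i<j$ be good and $d=j-i$. As $32<e^4$, we have
\begin{equation}\label{mu}
\mu_{r,j}\le e^{4d}\mu_{r,i}.
\end{equation}
We claim that
\begin{equation}\label{kappa}
\delta_{r,j}\le\kappa_d\,\delta_{r,i},\qquad\kappa_d:=8d\,16^{-d},
\end{equation}
that is, $m_{r,j}\le8d\,m_{r,i}$. This is clear if $m=m_{r,j}\le8d$. Otherwise
$m'=m-4d\ge m/2$, so $m'/k_i\ge m/k_j$ and
\[
L_r(m'/k_i)e^{m'}\le L_r(m/k_j)e^me^{-4d}\le\mu_{r,j}e^{-4d}\le\mu_{r,i}.
\]
By maximality $m_{r,i}\ge m'\ge m/2$, which proves (\ref{kappa}). Note that
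$\sum_{d\ge1}d\,16^{-d}=16/225$, so $\sum_{d\ge1}\kappa_d<1$.

\textbf{Step 3. Truncated Picard schemes.} Let $s\ge0$, and let $\xi$ be
$\mathcal F_s$-measurable and square-integrable in every $X_\alpha$,
$\alpha>\beta$. For $-\eps<y\le\eps$ we define a process $S_j^y\xi$ on
$[s,\infty)$. If $y\le0$, put $S_j^y\xi=v$. If $y>0$, put
\[
S_j^y\xi(t)=\xi+\int_s^tf\bigl(S_j^{y-\delta_{1,j}}\xi\bigr)\,dt'
+\int_s^tB\bigl(S_j^{y-\delta_{2,j}}\xi\bigr)\,dW .
\]
The recursion has finite depth, so $S_j^y\xi$ is adapted, continuous and
square-integrable in every $X_\alpha$, $\alpha>\beta$. We prove three properties by
induction on the depth. First, since $v$ is a solution,
\begin{equation}\label{S1}
S_j^y[v(s)]=v .
\end{equation}
Second,
\begin{equation}\label{S2}
\bigl\|S_j^y[u(s)](t)-u(t)\bigr\|_{2,\beta+\eps+y}\le Me^{\lambda_j(t-s)-k_jy}.
\end{equation}
This is clear for $y\le0$. For $y>0$ we subtract the equation for $u$, and use
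Minkowski's inequality, the It\^o isometry and the induction hypothesis. We obtain
the right-hand side of (\ref{S2}) multiplied by
\[
\frac{L_1(\delta_{1,j})e^{k_j\delta_{1,j}}}{\lambda_j}
+\frac{L_2(\delta_{2,j})e^{k_j\delta_{2,j}}}{\sqrt{2\lambda_j}},
\]
and this factor is at most $1/2$ by (\ref{m}).

Third, a scheme of a lower level is Lipschitz with only a small loss in the scale.
Let $i<j$ be good, $d=j-i$ and $\beta<\alpha\le\alpha^*-2\eps\kappa_d$. Then
\begin{equation}\label{S3}
\bigl\|S_i^y\xi(t)-S_i^y\xi'(t)\bigr\|_{2,\alpha+\kappa_d(\eps+y)}
\le2e^{\lambda_i(t-s)+4dk_iy}\,\|\xi-\xi'\|_{2,\alpha}.
\end{equation}
For $y\le0$ the left-hand side vanishes. For $y>0$ the term $\xi-\xi'$ contributes
at most half of the right-hand side. The two integrals contribute at most the
right-hand side multiplied by
\[
\frac{L_1(\kappa_d\delta_{1,i})e^{-4dk_i\delta_{1,i}}}{\lambda_i}
+\frac{L_2(\kappa_d\delta_{2,i})e^{-4dk_i\delta_{2,i}}}{\sqrt{2\lambda_i}} .
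\]
This factor is also at most $1/2$. Indeed, $k_i\delta_{r,i}\ge1$, and
(\ref{kappa}), (\ref{m}), (\ref{mu}) give
$L_r(\kappa_d\delta_{r,i})\le L_r(\delta_{r,j})\le\mu_{r,j}\le e^{4d}\mu_{r,i}$.

\textbf{Step 4. Summation of the errors.} We use the telescoping argument familiar
from the convergence theory of one-step numerical methods. Fix $t>0$ and a large
$j_0$. By (\ref{div}) there are a finite set $J$ of good indices $j\ge j_0$ and a
partition of $[0,t]$ into intervals $[s_j,s_j']$, $j\in J$, with
\[
\lambda_j(s_j'-s_j)\le\eps k_j/2 .
\]
We order the intervals so that larger indices come earlier in time. Let
$P_j\xi=S_j^\eps\xi(s_j')$, where the scheme starts at time $s_j$. Let $Q_j$ be the
composition, in chronological order, of the maps $P_i$ with $i\in J$, $i<j$.

For the largest $j\in J$ we have $Q_jP_ju(0)=v(t)$, by (\ref{S1}) and $u(0)=v(0)$.
For the smallest $j\in J$, the map $Q_j$ is the identity and $Q_ju(s_j')=u(t)$. If
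$j>i$ are consecutive in $J$, then $Q_ju(s_j')=Q_iP_iu(s_i)$. Therefore
\begin{equation}\label{tel}
v(t)-u(t)=\sum_{j\in J}\bigl[Q_jP_ju(s_j)-Q_ju(s_j')\bigr].
\end{equation}
By (\ref{S2}),
\[
\|P_ju(s_j)-u(s_j')\|_{2,\beta+2\eps}\le Me^{-\eps k_j/2}.
\]
We now apply (\ref{S3}) with $y=\eps$ to each factor of $Q_j$. The index of the space
increases in total by at most $2\eps\sum_d\kappa_d<2\eps$, so it stays below
$\alpha^*$. The product of the Lipschitz constants is at most
\[
\prod_{d=1}^j2\exp\Bigl(\eps k_j16^{-d}\bigl(\tfrac12+4d\bigr)\Bigr)
\le2^j\exp\Bigl(\eps k_j\bigl(\tfrac1{30}+\tfrac{64}{225}\bigr)\Bigr)
\le2^je^{\eps k_j/3}.
\]
It follows from (\ref{tel}) that
\[
\|u(t)-v(t)\|_{2,\alpha^*}\le M\sum_{j\ge j_0}2^j\exp(-\eps16^j/6).
\]
Letting $j_0\to\infty$, we obtain $u(t)=v(t)$ a.s. The theorem follows by
continuity of the paths.\hfill$\square$

\section{Proof of the optimality}

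We prove Theorem \ref{opt}. Let $X_\alpha$ be the space of complex sequences
$u=(u^{(k)})_{k\ge1}$ with
\[
\|u\|_\alpha^2=\sum_{k\ge1}|u^{(k)}|^2e^{-2(\alpha-\alpha_*+1)k}<\infty,
\]
regarded as a real Hilbert space. Since $\mathcal H=\mathbb R$, we identify
$H_\beta$ with $X_\beta$. Define $(A_ru)^{(k)}=a_r(k)u^{(k)}$. The inequality
$a_r(k)e^{-k\delta}\le L_r(\delta)$ shows that $A_r:X_\alpha\to X_\beta$ has norm at
most $L_r(\beta-\alpha)$.

\textbf{Part (i).} Take $f=A_1$, $B=\mathrm iA_2$ and $u_0^{(k)}=e^k/k$. (An
imaginary diffusion multiplier also appears in the example in
\cite[Section 3]{Dal}.) Each coordinate of a solution solves a scalar linear
equation, so
\[
u^{(k)}(t)=u_0^{(k)}\exp\bigl(\Lambda_2(k)t+\mathrm ia_2(k)W(t)\bigr),\qquad t\le\tau .
\]
Hence $\|u(\tau)\|_\beta\ge k^{-1}\exp(\Lambda_2(k)\tau-(\beta-\alpha_*)k)$ for all
$k$. The right-hand side is unbounded on the event $c_2\tau>\beta-\alpha_*$.

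\textbf{Part (ii).} Take $f=A_1$, $B=A_2$ and the same $u_0$. The coordinates are
geometric Brownian motions, and
$(\E|u^{(k)}(T)|^p)^{1/p}=u_0^{(k)}e^{\Lambda_p(k)T}$. Thus
$\|u(T)\|_{p,\beta}\ge k^{-1}\exp(\Lambda_p(k)T-(\beta-\alpha_*)k)$ for all $k$, and
the claim follows.

\textbf{Part (iii).} Let $\chi,\eta:[0,\infty)\to[0,1]$ be Lipschitz functions such
that $\chi=0$ on $[0,2]$, $\chi=1$ on $[3,\infty)$, $\eta=1$ on $[0,3]$ and $\eta=0$
on $[4,\infty)$. Define
\[
\Phi(u)^{(k)}=\eps\,\chi(|u^{(k+1)}|)\,\eta(|u^{(k)}|)\,u^{(k)} .
\]
The right-hand side is a Lipschitz function on $\mathbb C^2$, and the shift of
coordinates is bounded in $X_\alpha$ uniformly in $\alpha$. So we can fix
$\eps\in(0,1]$ such that $\Phi$ is $1$-Lipschitz in every $X_\alpha$. Then
$f=A_1\Phi$ and $B=\mathrm iA_2\Phi$ satisfy Condition \ref{lip}. For
$u_0=(1,1,\dots)$ we have $\Phi(u_0)=0$, so the constant process is a solution.

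To construct another one, consider the deterministic system
\begin{equation}\label{ode}
\dot\rho_k=\rho_k\bigl(a_1(k)b_k+\tfrac12a_2(k)^2b_k^2\bigr),\qquad
b_k=\eps\chi(\rho_{k+1})\eta(\rho_k),\qquad\rho_k(0)=1 .
\end{equation}
First solve it for $k\le n$, with $\rho_{n+1}\equiv3$. Each $\rho_k$ is
non-decreasing, takes values in $[1,4]$, and has a Lipschitz constant independent of
$n$. While $\rho_{k+1}\ge3$ and $\rho_k\le3$, we have
$(\log\rho_k)'\ge\eps^2\Lambda_2(k)$. Downward induction on $k$ gives
\begin{equation}\label{front}
\rho_k(t)\ge3\quad\text{for }t\ge t_k:=\frac{\log3}{\eps^2}\sum_{j\ge k}\frac1{\Lambda_2(j)} .
\end{equation}
By the Arzel\`a--Ascoli theorem and a diagonal argument, we can let $n\to\infty$
along a subsequence. We obtain a solution of the full system (\ref{ode}) on
$[0,\infty)$ that satisfies (\ref{front}). Set
\[
u^{(k)}(t)=\rho_k(t)\exp\Bigl(\mathrm ia_2(k)\int_0^tb_k\,dW\Bigr).
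\]
It\^o's formula gives $du^{(k)}=b_ku^{(k)}(a_1(k)\,dt+\mathrm ia_2(k)\,dW)$, and
$b_ku^{(k)}=\Phi(u)^{(k)}$. The coordinates are continuous and bounded by $4$, so
$u$ is an $X_{\alpha_*}$-solution. As (\ref{carl}) fails, $t_k\to0$, and
(\ref{front}) shows that $u(t)\ne u_0$ for all $t>0$.\hfill$\square$

\section{Spin dynamics on graphs of unbounded degree}\label{spins}

We return to the model of \cite{Dal,CD}. Let $\gamma\subset\mathbb R^d$ be a set
such that $\sum_{x\in\gamma}e^{-\alpha|x|}<\infty$ for all $\alpha>0$. Real spins
$q_x$, $x\in\gamma$, evolve according to
\begin{equation}\label{system}
dq_x=\sum_{y\in\gamma}\varphi_{xy}(q_x,q_y)\,dt
+\sum_{y\in\gamma}\psi_{xy}(q_x,q_y)\,dW_x,
\end{equation}
where $W_x$ are independent real Wiener processes.

\begin{definition}
A family $V=(V_{xy})$ of real functions on $\mathbb R^2$ is admissible if there are
$r_0,C>0$ such that $V_{xy}\equiv0$ for $|x-y|\ge r_0$, $|V_{xy}(0,0)|\le C$, and
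$V_{xy}$ is $C$-Lipschitz in each variable. Its degree $n_x(V)$ is the number of
points $y$ for which $V_{xy}\not\equiv0$ or $V_{yx}\not\equiv0$.
\end{definition}

Fix $0<\alpha_*<\alpha^*$. We take $\mathcal H=\ell^2(\gamma)$ and the scale with
norms $\|q\|_\alpha^2=\sum_xq_x^2e^{-\alpha|x|}$. Write
$\overline V(q)_x=\sum_yV_{xy}(q_x,q_y)$. The next lemma, proved in Section
\ref{aux}, adapts the corresponding computation of \cite{Dal}.

\begin{lemma}\label{deg}
Let $V$ be admissible and $n_x(V)\le\nu(|x|)$, where $\nu\ge1$ is non-decreasing and
of polynomial growth. Then $\overline V:X_\alpha\to X_\beta$, $\alpha<\beta$, is
Lipschitz with modulus
\[
L(\delta)=2Ce^{\alpha^*r_0}\sup_{s\ge0}\nu(s)e^{-\delta s/2}.
\]
\end{lemma}

\begin{theorem}\label{spinthm}
Let $\varphi,\psi$ be admissible and put $D_x=n_x(\varphi)+n_x(\psi)^2$. Let
$q(0)\in X_{\alpha_*}$ be non-random and $\beta\in(\alpha_*,\alpha^*)$.
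\begin{enumerate}
\item[(i)] If $D_x=O(|x|\log|x|)$ as $|x|\to\infty$, then (\ref{system}) has at most
one $X_\beta$-solution on any interval.
\item[(ii)] If $D_x=O(|x|)$, such a solution exists on $[0,T]$ for some $T>0$.
\item[(iii)] If $D_x=o(|x|)$, it exists for all $T$, and
$\E\sup_{t\le T}\|q(t)\|_\beta^p<\infty$ for all $p\ge2$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} System (\ref{system}) has the form (\ref{sde}), where
$f=\overline\varphi$ and $B(q)$ is the operator of multiplication by
$\overline\psi(q)$. The $H_\beta$-norm of multiplication by a sequence equals the
$X_\beta$-norm of that sequence. Let $\nu(s)$ be the maximum of $1$ and the numbers
$D_x$ with $|x|\le s$. Apply Lemma \ref{deg} to $\varphi$ with $\nu$, and to $\psi$
with $\sqrt\nu$. Since $a_r(k)\le eL_r(1/k)$, we get
\[
\Lambda_2(k)\le C'\sup_{s\ge0}\nu(ks)e^{-s/2}.
\]
In the three cases this is $O(k\log k)$, $O(k)$ and $o(k)$, respectively. It remains
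to apply Theorems \ref{uniq} and \ref{exist}.\hfill$\square$

\begin{remark}
The number of neighbours is assumed to be $O(|x|^{1/2})$ for the local solutions of
\cite{Dal}, and $O(|x|^q)$ with $q<1/2$ for the global solutions of \cite{CD}.
Theorem \ref{spinthm} gives global solutions whenever it is $o(|x|^{1/2})$. If
$\psi_{xy}\equiv0$ for $x\ne y$, then $O(|x|)$ neighbours are allowed for local
solutions and $o(|x|)$ for global ones.
\end{remark}

\section{Proofs of auxiliary results}\label{aux}

\subsection{Proof of Lemma \ref{moment}}

By the Burkholder--Davis--Gundy inequality, $\sup_{s\le t}\|y(s)\|_\beta\in L^p$.
Hence $m(s)=\E\|y(s)\|_\beta^p$ is continuous, and the stochastic integral in It\^o's
formula for $\|y\|_\beta^p$ is a martingale. The first and second derivatives of
$\|\cdot\|_\beta^p$ at $y$ have norms at most $p\|y\|_\beta^{p-1}$ and
$p(p-1)\|y\|_\beta^{p-2}$. It\^o's formula and H\"older's inequality therefore give
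\[
m(s)\le\int_0^s\Bigl(p\,h_1m^{1-1/p}+\frac{p(p-1)}2\,h_2^2\,m^{1-2/p}\Bigr)ds' .
\]
We have $m(0)=0<\phi(0)^p$. If $s$ were the first time at which $m=\phi^p$, we would
obtain
\[
m(s)\le\int_0^sp\,\phi^{p-1}\phi'\,ds'=\phi(s)^p-\phi(0)^p<\phi(s)^p,
\]
a contradiction. This proves the first estimate.

The same argument applies with $g=0$. By Doob's inequality, the supremum of the
stochastic integral in (\ref{y}) then has $L^p$-norm at most $2\phi(t)$. The
supremum of the other integral has $L^p$-norm at most $\int_0^th_1\,ds\le\phi(t)$.
\hfill$\square$

\subsection{Proof of Lemma \ref{deg}}

Since $|\overline V(0)_x|\le C\nu(|x|)$, we have $\overline V(0)\in X_{\alpha_*}$.
Write $y\sim x$ for the points counted by $n_x=n_x(V)$; this relation is symmetric.
For $z=q-q'$, the Cauchy--Schwarz inequality gives
\[
|\overline V(q)_x-\overline V(q')_x|^2\le2C^2n_x\sum_{y\sim x}(z_x^2+z_y^2).
\]
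If $y\sim x$, then $n_x\le\nu(|y|+r_0)$ and
$e^{-\beta|x|}\le e^{\alpha^*r_0}e^{-\beta|y|}$. Multiplying by $e^{-\beta|x|}$ and
summing over $x$, we obtain
\[
\|\overline V(q)-\overline V(q')\|_\beta^2
\le4C^2e^{\alpha^*r_0}\sum_y\nu(|y|+r_0)^2e^{-\beta|y|}z_y^2 .
\]
Finally, for $\delta=\beta-\alpha$ we have
$\nu(|y|+r_0)^2e^{-\delta|y|}\le e^{\alpha^*r_0}\sup_s\nu(s)^2e^{-\delta s}$, and the
lemma follows.\hfill$\square$

\end{document}
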